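# Kramers-protected anomalous Floquet helical edge states in an optical Raman lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous Floquet valley-Hall state of ultracold atoms has counterpropagating edge modes in both quasienergy gaps, but only their separation in momentum protects them. We show theoretically that periodically reversing the sign of the Raman coupling gives the same lattice an exact Kramers symmetry. For four reversals per period we obtain the Floquet bands and all gap closings in closed form, at any coupling strength and frequency. With a checkerboard potential, the drive produces an anomalous phase with trivial bands and helical edge modes in both gaps. We prove that extended edge states then fill both gaps for every lattice orientation of the edge, any bounded roughness and arbitrarily strong atomic-scale potential disorder at the edge. They also survive bulk disorder smaller than the gap half-width. A second drive protects one gap against Zeeman disorder as well.

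---

A periodically driven lattice can carry edge modes although all its bands are trivial [1,2]. Such anomalous phases can be read off from band inversion surfaces (BISs), the momenta at which the drive is resonant [3]. By controlling the BISs of a frequency-modulated Raman lattice, Zhang *et al.* [4] realized the anomalous Floquet valley-Hall state proposed in Ref. [5]. Its winding numbers vanish, yet both the 0-gap and the π-gap contain a counterpropagating pair of edge modes.

The protection of these pairs is limited. In numerical studies they survive smooth disorder and are degraded by on-site Zeeman disorder [4,6], and they depend on the orientation of the edge [5]. Valley-resolved invariants [7] likewise require the valleys to stay unmixed.

Time reversal with $\mathcal T^2=-1$ is the standard remedy [8], and its Floquet $\mathbb Z_2$ classification is known [9,10]. An anomalous $\mathbb Z_2$ phase has been built in photonics [11]. There the Kramers label is a sublattice, so a generic site potential breaks the symmetry. Cold-atom proposals start from engineered time-reversal-invariant gauge fields [12]. Stepwise drives and modulated Raman couplings have been used in Raman lattices to produce chiral phases [13].

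Here we obtain Kramers-protected anomalous helical modes in both gaps by modulating only the global sign of the Raman coupling. The drive, its exact solution and its phase diagram are the new results. The index theorems that we apply are due to others and are stated in the Supplemental Material, which contains all proofs. We work with noninteracting atoms in the tight-binding model and report no experiment or simulation.

With $\hbar=1$ and $\omega=2\pi/T$, the Hamiltonian on the square lattice is

$$
H(t)=\xi+\Delta\eta+\frac{\delta(t)}{2}\sigma_z+s(t)\left(b\,\eta\,\sigma_++\mathrm{H.c.}\right). \tag{1}
$$

Here $\sigma_+=|{\uparrow}\rangle\langle{\downarrow}|$, $\eta=(-1)^{x+y}$, and

$$
\xi=-2t_0(\cos q_x+\cos q_y),\qquad b=2t_{\rm so}(\sin q_y-i\sin q_x),
$$

with $t_0,t_{\rm so}>0$. For $s=1$ and $\Delta=0$, multiplying the spin-down amplitudes by $\eta$ turns Eq. (1) into the model of Ref. [4]. The term $\Delta\eta$ is a static, spin-independent checkerboard potential.

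In the setup of Ref. [4], both Raman potentials are linear in the field of one beam, while the lattice potential is quadratic in it. A phase step of π on that beam therefore reverses $s$ and leaves the lattice unchanged.

Let $s(t)$ and $\delta(t)$ be real, periodic, piecewise continuous and **odd** in time. Then ordinary spin time reversal, $\mathcal T=i\sigma_yK$ with $K$ complex conjugation, satisfies

$$
\mathcal T H(t)\mathcal T^{-1}=H(-t). \tag{2}
$$

Every static spin-independent potential respects Eq. (2), whatever its range.

For $\Delta>0$, an exact change of basis splits the bulk model into two time-reversed blocks, one of which is

$$
H_+(\mathbf q,t)=\Big[E(\mathbf q)+\frac{\delta(t)}2\Big]\sigma_z-s(t)\left(b\,\sigma_++\bar b\,\sigma_-\right),\qquad E=\sqrt{\xi^2+\Delta^2}. \tag{3}
$$

The energy $E$ ranges from $\Delta$ to $E_{\max}=\sqrt{16t_0^2+\Delta^2}$. Each resonance $E=n\omega/2$ inside this range gives a pair of BISs, one around Γ and one around M. We denote the number of such pairs with even $n$ by $N_0$, and with odd $n$ by $N_\pi$.

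Our main protocol has $\delta=0$ and four reversals per period:

$$
s(t)=+1,\,-1,\,+1,\,-1\quad\text{on}\quad \left(0,\tfrac T6\right),\ \left(\tfrac T6,\tfrac T2\right),\ \left(\tfrac T2,\tfrac{5T}6\right),\ \left(\tfrac{5T}6,T\right). \tag{4}
$$

Define $R=\sqrt{E^2+|b|^2}$, $\alpha=RT/6$, $u=E\sin\alpha/R$ and $w=|b|\sin\alpha/R$. Three properties determine the phases.

**(P1) Exact bands.** For the drive (4), the quasienergies $\pm\varepsilon(\mathbf q)$ obey

$$
\cos^2\frac{\varepsilon T}{2}=(1-4u^2)^2\cos^2\alpha+w^2,\qquad
\sin^2\frac{\varepsilon T}{2}=u^2\left[(4\cos^2\alpha-1)^2+16w^2\cos^2\alpha\right]. \tag{5}
$$

For $\Delta>0$, the π-gap is closed if and only if $\Delta$ or $E_{\max}$ is an odd multiple of $\omega/2$. The 0-gap is closed if and only if $\Delta$ or $E_{\max}$ is a multiple of $\omega$, or $R(\mathbf q)$ is a multiple of $3\omega$ at some momentum.

**(P2) Exact BIS rule.** Let $\Delta>0$ and let $s,\delta$ be any odd waveforms. If the gap $\epsilon\in\{0,\pi\}$ is open, the winding number of the block (3) is $W^+_\epsilon=\pm N_\epsilon$, with the same sign for both gaps. The $\mathbb Z_2$ index of the gap is therefore

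$$
\nu_\epsilon=N_\epsilon \bmod 2. \tag{6}
$$

**(P3) Protected edge states.** Suppose that $\nu_\epsilon=1$, and let $\gamma$ be the distance from the gap center to the bulk spectrum. Cut the lattice along any rational direction. Add bounded, periodic, finite-range perturbations that obey Eq. (2), of two kinds:

- a bulk term $V(t)$ with $v=T^{-1}\int_0^T\|V(t)\|\,dt<\gamma$;
- a term of arbitrary strength confined to a strip of any finite width along the edge, which may delete any set of sites in the strip.

Then the Floquet operator of the sample has absolutely continuous spectrum at every quasienergy within $\gamma-v$ of the gap center.

Absolutely continuous spectrum means extended states. Property (P3) thus rules out both an edge gap and complete Anderson localization of the edge. It holds for each disorder configuration, along an edge that is disordered over its whole infinite length.

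Properties (P1) and (P2) give the phase diagram. For $0<\Delta<\omega/2$ and $t_{\rm so}\le3\omega/4$, both gaps are open throughout each of the following ranges.

| $E_{\max}/\omega$ | $(N_0,N_\pi)$ | $(\nu_0,\nu_\pi)$ | Protected helical modes |
|---|---|---|---|
| $(0,1/2)$ | $(0,0)$ | $(0,0)$ | none |
| $(1/2,1)$ | $(0,1)$ | $(0,1)$ | π-gap |
| $(1,3/2)$ | $(1,1)$ | $(1,1)$ | **both gaps** |
| $(3/2,2)$ | $(1,2)$ | $(1,0)$ | 0-gap |

The third phase is the central result. Like the valley-Hall state, it has four BISs and counterpropagating modes in both gaps. It is anomalous, because the block Chern number $W_0^+-W_\pi^+$ vanishes and the bands are trivial. Its edge modes need no valley separation. The phase persists when $t_{\rm so}$ is comparable to $\omega$, beyond the reach of a rotating-wave treatment.

As an example, take the hoppings quoted in Ref. [4], $t_0=0.09E_{\rm r}$ and $t_{\rm so}=0.05E_{\rm r}$, with recoil energy $E_{\rm r}\approx h\times3.7$ kHz. Choose $\Delta=0.08E_{\rm r}$ and $\omega=0.3E_{\rm r}$, so that $T\approx0.9$ ms. This point lies in the $(1,1)$ phase, and Eq. (5) gives $\gamma>0.018E_{\rm r}$ for both gaps. Their full widths exceed $h\times130$ Hz.

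The reversals need not be sudden. Replacing them by centered linear ramps of duration $T/20$ is a symmetric perturbation with $v<0.015E_{\rm r}$, which (P3) covers.

The checkerboard potential is needed only for the 0-gap. At $\Delta=0$, the drive (4) still satisfies (P3) in the π-gap whenever $\omega/2<4t_0<3\omega/2$.

Two further properties mark the limits of this protection.

**(P4) Obstructions.** If $s(t)$ is continuous and never zero, Eq. (1) has no on-site Kramers symmetry, for any $\delta(t)$. This includes the drive of Ref. [4]. Moreover, no on-site Kramers symmetry survives the addition of a static Zeeman impurity. Finally, for $\Delta=0$ and odd waveforms, the 0-gap is always closed.

The two-gap phase is therefore not protected against static Zeeman fields, although a field term of norm $v'$ can open edge gaps of width at most $2v'$. For one gap, a different symmetry removes this restriction.

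**(P5) Protection against Zeeman disorder.** Take $\Delta=0$, $s(t)=\operatorname{sgn}\sin\omega t$, and a constant detuning $\delta_0$ with

$$
\omega/2<4t_0\pm\delta_0/2<3\omega/2 .
$$

Then the π-gap is open and carries counterpropagating modes. The conclusion of (P3) holds there for perturbations obeying $V(t+T/2)=\sigma_zV(t)\sigma_z$ in place of Eq. (2). These include all static scalar and Zeeman disorder.

The inequalities hold at the valley-Hall point $T=600\,\mu$s, $\delta_0=-0.2E_{\rm r}$ of Ref. [4]. The mechanism of (P5) is the known chiral protection [1]: this state is a Chern-number-2 phase, like that of Ref. [4], viewed over two of its periods.

In conclusion, reversing the Raman coupling replaces valley protection by an exact symmetry, and the resulting anomalous phase is solvable at the experimental coupling strength. Equation (2) also holds in the continuum lattice. Our gap and edge results concern only the lowest orbital, and we have not estimated heating into higher bands or the effect of interactions.

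## Supplemental Material

### Symmetry and block structure of the driven Raman lattice

In the position basis, $\xi$ and $\eta$ are real and $b^\top=-b$. Nearest-neighbor hopping anticommutes with $\eta$. Hence $B=b\eta$ satisfies

$$
B^\top=B,\qquad \{B,\xi\}=\{B,\eta\}=0 .
$$

Since $\mathcal T\sigma_\pm\mathcal T^{-1}=-\sigma_\mp$, the operators $B\sigma_++B^\dagger\sigma_-$ and $\sigma_z$ are both odd under $\mathcal T$. This proves Eq. (2). The Floquet operator consequently obeys $\mathcal TU\mathcal T^{-1}=U^\dagger$.

In the continuum, the Raman term is $s(t)[\Omega_x(\mathbf r)\sigma_x+\Omega_y(\mathbf r)\sigma_y]$ with real $\Omega_{x,y}$, and Eq. (2) is immediate.

For $\Delta>0$, introduce the Foldy–Wouthuysen rotations [14]

$$
Y_\lambda=\frac{E+\Delta+\lambda\,\xi\eta}{\sqrt{(E+\Delta)^2+\lambda^2\xi^2}},\qquad 0\le\lambda\le1 .
$$

The operator $\xi\eta$ is real and antisymmetric. It commutes with $E$ and squares to $-\xi^2$. Thus $Y_\lambda$ is real orthogonal, commutes with $\mathcal T$, and starts at $Y_0=1$. Its matrix elements decay exponentially because $E(\mathbf q)$ is analytic.

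Direct multiplication gives

$$
(\xi+\Delta\eta)(E+\Delta+\xi\eta)=E\xi+E(E+\Delta)\eta=(E+\Delta+\xi\eta)E\eta .
$$

Also, $B$ commutes with $\xi\eta$ and $\xi^2$, and hence with $Y_\lambda$. Therefore

$$
Y_1^\dagger H(t)Y_1=E\eta+\tfrac12\delta(t)\sigma_z+s(t)(B\sigma_++\mathrm{H.c.}). \tag{S1}
$$

This operator commutes with $S=\eta\sigma_z$, and $\mathcal T$ exchanges the sectors $S=\pm1$. The sector $S=+1$ has spin up on even sites and spin down on odd sites, and its Bloch Hamiltonian is Eq. (3). Its Brillouin zone is half the original one, since

$$
H_+(\mathbf q+(\pi,\pi),t)=\sigma_zH_+(\mathbf q,t)\sigma_z .
$$

### Floquet bands

We prove (P1). After a rotation about $\sigma_z$, the block takes the two values

$$
h_\pm=R\,(\cos\theta\,\sigma_z\pm\sin\theta\,\sigma_x),\qquad \cos\theta=E/R,\quad \sin\theta=|b|/R .
$$

The first half period gives

$$
L=e^{-ih_-T/3}e^{-ih_+T/6}=\ell_0-i\boldsymbol\ell\cdot\boldsymbol\sigma .
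$$

Multiplying the two rotations, we find

$$
\begin{aligned}
\ell_0&=\cos\alpha\cos2\alpha-\sin\alpha\sin2\alpha\cos2\theta=(1-4u^2)\cos\alpha,\\
\ell_x&=-\sin\theta\sin\alpha=-w,\\
\ell_y&=\sin\alpha\sin2\alpha\sin2\theta=4uw\cos\alpha,\\
\ell_z&=\cos\theta\sin3\alpha=u(4\cos^2\alpha-1).
\end{aligned}
$$

The second half period is $\sigma_zL^\top\sigma_z$, which is $L$ with $\ell_x$ reversed. Hence

$$
\cos\varepsilon T=\ell_0^2+\ell_x^2-\ell_y^2-\ell_z^2 .
$$

Together with $\ell_0^2+|\boldsymbol\ell|^2=1$, this gives Eq. (5). The other block has the same spectrum by time reversal.

The π-gap closes when $\ell_0=\ell_x=0$. If $\sin\alpha=0$, then $|\ell_0|=1$. So a closing requires $b=0$, and then $\ell_0=\cos(ET/2)$ must vanish. The zeros of $b$ are Γ and M, where $E=E_{\max}$, and $\mathrm X_{1,2}$, where $E=\Delta$. This gives the first criterion.

The 0-gap closes when $\ell_y=\ell_z=0$. Since $\cos\theta>0$, the condition $\ell_z=0$ means $\alpha=m\pi/3$, that is, $R=m\omega$ with $m$ an integer. Then $\ell_y=0$ holds exactly when $b=0$ or $3$ divides $m$. This gives the second criterion.

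In the table of phases, $R^2\le E_{\max}^2+8t_{\rm so}^2<9\omega^2$, so the closing at $R=3\omega$ never occurs.

### Band inversion surfaces

We prove (P2). The formula below is a nonperturbative form of the topological-charge picture of Refs. [3,5].

Close the evolution of the block into a loop $\mathcal U(\mathbf q,t)\in SU(2)$. For the π-gap, follow the geodesic from $U_+(\mathbf q)$ to $+1$. For the 0-gap, follow the geodesic to $-1$, and then a fixed diagonal path to $+1$. These geodesics are unique and smooth in $\mathbf q$ when the respective gap is open.

The loop differs from that of Ref. [1] only by factors and paths independent of $\mathbf q$. The winding number is therefore its degree, up to an orientation convention. We first compute the degree over the full zone.

Write $b=|b|e^{i\varphi}$. The angle $\varphi$ enters only through conjugation by $e^{i\varphi\sigma_z/2}$. The first row of $\mathcal U$ thus has the form $(A,D)$ with $D=e^{i\varphi}C$, where $A$ and $C$ depend only on $(|b|,E,t)$.

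With $\Theta_A=\operatorname{Im}(\bar A\,dA)$, the normalized volume form of the three-sphere is

$$
\mu=\frac1{4\pi^2}\left(\Theta_A\wedge d\Theta_D+\Theta_D\wedge d\Theta_A\right).
$$

Substitute $\Theta_D=\Theta_C+(1-|A|^2)\,d\varphi$ and use $d|A|^2\wedge\Theta_A=|A|^2d\Theta_A$. This gives

$$
\mu=\frac1{4\pi^2}\,d\Theta_A\wedge d\varphi+\mu',
$$

where $\mu'$ is a three-form in $(|b|,E,t)$ alone.

Remove small discs around the four zeros $\mathbf q_j$ of $b$. The reflection $q_x\to-q_x$ preserves $\mu'$ and reverses orientation, so $\mu'$ integrates to zero. Applying Stokes' theorem to the first term and shrinking the discs yields

$$
\deg\mathcal U=\pm\sum_j\chi_j\,m_j . \tag{S2}
$$

Here $\chi_j$ is the winding of $b$ around $\mathbf q_j$. It equals $+1$ at Γ and M, and $-1$ at $\mathrm X_{1,2}$. The integer $m_j$ is the winding in time of $A(\mathbf q_j,t)$.

At $\mathbf q_j$ the evolution is diagonal. Since $\delta$ has zero mean, $A$ accumulates the phase $-\Phi_j$ with $\Phi_j=E(\mathbf q_j)T$. The return paths then give

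$$
m_j=-\left\lfloor\frac{\Phi_j}{2\pi}+\frac12\right\rfloor\quad(\pi\text{-gap}),\qquad
m_j=\text{const}-\left\lfloor\frac{\Phi_j}{2\pi}\right\rfloor\quad(0\text{-gap}). \tag{S3}
$$

The constant drops out because $\sum_j\chi_j=0$. The two floor functions count the odd and even positive integers $n$, respectively, with $n\omega/2<E(\mathbf q_j)$. Thus $\deg\mathcal U=\pm2N_\epsilon$, with a common sign.

Finally, conjugation by $\operatorname{diag}(1,e^{iq_x})$ makes the block periodic under $(\pi,\pi)$. It leaves the winding number unchanged, since that number is additive under products. The full zone covers the block's zone twice, so $W^+_\epsilon=\pm N_\epsilon$.

### BIS-boundary correspondence and robustness of the edge states

We use the following results. In them, $G$ is a unitary and $P$ a projection with $[G,P]$ trace class, so that $F=PGP+1-P$ is a Fredholm operator.

- **(Q1)** For Fredholm operators with $\mathcal TF\mathcal T^{-1}=F^\dagger$, the parity of $\dim\ker F$ is constant along norm-continuous paths [15].
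- **(Q2)** If $\mathcal TG\mathcal T^{-1}=G^\dagger$, $\mathcal TP\mathcal T^{-1}=P$ and $\dim\ker F$ is odd, the absolutely continuous spectrum of $G$ is the whole unit circle [16]. The same conclusion holds without symmetry if $\operatorname{ind}F\neq0$ [17].
- **(Q3)** For a translation-invariant half-plane, the net number of edge bands crossing a quasienergy gap equals the winding number of that gap [1,18]. By the Noether–Gohberg–Krein theorem, this number is $\pm\operatorname{ind}F$ for the operator $F$ constructed below.

Steps 2 and 4 adapt the static arguments of Refs. [16,19].

**Step 1: the bulk gap survives.** Let $U_V$ be the Floquet operator with the bulk perturbation. In the interaction picture, a unit vector travels a distance at most $vT$ on the unit sphere during one period. Hence $\|U_V-U\|\le2\sin(vT/2)$.

Both operators are unitary, so their quasienergy spectra lie within $v$ of each other. The open arc $I$ of half-width $\gamma-v$ around the gap center is therefore free of bulk spectrum. This remains true when $V$ is scaled down.

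**Step 2: the edge index exists.** Choose integer coordinates $(x_1,x_2)$ in which the sample is $\Lambda=\{x_1\ge0\}$. Let $P$ project onto $x_2\ge0$, and let $\hat U$ be the Floquet operator of the sample.

Take a smooth map $g$ of the unit circle that equals 1 outside $I$ and sends $I$ diffeomorphically onto the circle minus the point 1. Put $G=g(\hat U)$.

Consider any drive with exponentially decaying hopping whose bulk Floquet operator $U$ has no spectrum in $I$. The Dyson series gives

$$
|U(t)_{\mathbf r\mathbf r'}|\le e^{c|t|-\kappa|\mathbf r-\mathbf r'|}
$$

for some $c,\kappa>0$, and likewise in the sample. The two Hamiltonians differ only by terms that decay exponentially away from the edge. Duhamel's formula therefore gives

$$
\left|(\hat U^j-1_\Lambda U^j1_\Lambda)_{\mathbf r\mathbf r'}\right|\le\min\left\{2,\ c_1e^{c_2|j|-\kappa'd}\right\},
$$

where $d=|\mathbf r-\mathbf r'|+x_1(\mathbf r)+x_1(\mathbf r')$.

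Expand $g(z)-1=\sum_jg_jz^j$, whose coefficients decay faster than any power. Since $g(U)=1$,

$$
G-1=\sum_jg_j\left(\hat U^j-1_\Lambda U^j1_\Lambda\right).
$$

Splitting this sum at $|j|=\kappa'd/2c_2$ shows that $(G-1)_{\mathbf r\mathbf r'}$ decays faster than any power of $d$.

The commutator $[G,P]$ connects only sites on opposite sides of $x_2=0$. Its matrix elements are thus absolutely summable, and it is trace class. Equation (2) gives $\mathcal TG\mathcal T^{-1}=G^\dagger$ and $\mathcal TF\mathcal T^{-1}=F^\dagger$.

**Step 3: the index equals $\nu_\epsilon$.** First scale the edge and bulk perturbations to zero. Then deform the clean half-plane Hamiltonian through

$$
1_\Lambda Y_\lambda^\dagger H(t)Y_\lambda1_\Lambda,\qquad 0\le\lambda\le1 .
$$

Along this whole path the drive is exponentially local, obeys Eq. (2), and has no bulk spectrum in $I$. The operator $F$ varies continuously in norm. By (Q1), the parity of $\dim\ker F$ does not change.

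At $\lambda=1$, Eq. (S1) shows that $S$ is conserved. Hence $F=F_+\oplus F_-$, with $F_-=\mathcal TF_+^\dagger\mathcal T^{-1}$. Using (Q3) and (P2),

$$
\dim\ker F=\dim\ker F_++\dim\ker F_+^\dagger\equiv\operatorname{ind}F_+\equiv W_\epsilon^+\equiv N_\epsilon\pmod 2 .
$$

**Step 4: extended states.** If $\nu_\epsilon=1$, then (Q2) applies to the disordered sample. Outside the spectral subspace of $I$, the operator $G$ is the identity. Inside it, $G$ is the image of $\hat U$ under a diffeomorphism. Hence the absolutely continuous spectrum of $\hat U$ contains $I$.

Deleting sites amounts to cutting all their bonds, which is an allowed edge perturbation. The isolated sites contribute only point spectrum. This proves (P3).

For the drive (4) at $\Delta=0$, Eq. (5) holds by continuity and the π-gap is open when $\omega/2<4t_0<3\omega/2$. For small $\Delta>0$ we have $N_\pi=1$, and $\gamma$ tends to its value at $\Delta=0$. Apply (P3) at such a $\Delta$, with $-\Delta\eta$ included in $V$, and let $\Delta\to0$. This proves the statement for the lattice without a checkerboard potential.

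### Zeeman fields and the limits of Kramers protection

We prove (P4). By an on-site Kramers symmetry we mean a map

$$
\psi_{\mathbf r}(t)\mapsto o_{\mathbf r}(t)\,\overline{\psi_{\mathbf r}(2t_*-t)}
$$

that preserves solutions and squares to $-1$. The matrices $o_{\mathbf r}(t)\in U(2)$ are continuous and piecewise differentiable.

At $t=t_*$, the condition $o_{\mathbf r}\bar o_{\mathbf r}=-1$ forces $o_{\mathbf r}=e^{i\phi_{\mathbf r}}i\sigma_y$. The hopping matrix between neighbors is $-t_0+J$, where $J$ is Hermitian, traceless and proportional to $s$. If $s$ is continuous at $t_*$, the symmetry requires

$$
e^{i(\phi_{\mathbf r}-\phi_{\mathbf r'})}(-t_0-J)=-t_0+J .
$$

Taking the trace fixes the phase factor to 1. Then $J=0$, so $s(t_*)=0$.

Next, suppose that the same map is a symmetry with and without a static impurity proportional to $\sigma_z$ at $\mathbf r$. Subtracting the two conditions gives $o_{\mathbf r}\sigma_zo_{\mathbf r}^\dagger=\sigma_z$. This fails at $t_*$, where $o_{\mathbf r}\propto\sigma_y$.

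Finally, set $\Delta=0$ and use the two-band gauge of Ref. [4]. On the line $\xi(\mathbf q)=0$, the Bloch Hamiltonian is odd in time. The two half periods cancel, so $U=1$ there and the 0-gap is closed.

We now prove (P5). The relation $H(t+T/2)=\sigma_zH(t)\sigma_z$ gives

$$
U(T)=-\tilde U^2,\qquad \tilde U=e^{-i\pi\sigma_z/2}\,U(T/2),
$$

also in the presence of the allowed perturbations. The operator $\tilde U$ describes half a period followed by an on-site rotation. Its gaps at $+1$ and $-1$ both fold onto the π-gap of $U(T)$.

In the two-band gauge, put $z=\delta_0/2+\xi$ and $R'=\sqrt{z^2+|b|^2}$. Then

$$
\tfrac12\operatorname{tr}\tilde U=-\frac z{R'}\sin\frac{R'T}2 .
$$

This equals $\pm1$ only if $b=0$ and $z$ is an odd multiple of $\omega/2$. The inequalities in (P5) exclude that case, so both gaps of $\tilde U$ are open.

Equations (S2) and (S3) now apply with $\Phi_j=z(\mathbf q_j)T/2+\pi/2$. The inequalities place these phases in

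$$
\Phi_\Gamma\in(-\pi,0),\qquad \Phi_{\rm X}\in(0,\pi),\qquad \Phi_{\rm M}\in(\pi,2\pi).
$$

Thus $\sum_j\chi_jm_j$ equals $+1$ for the gap at $+1$, and $-1$ for the gap at $-1$. The two gaps carry modes of opposite chirality.

Repeat Steps 1 and 2 for $\tilde U$. The Fredholm index of each gap is unchanged when the perturbations are switched on, and it is nonzero by (Q3). The second part of (Q2), followed by Step 4, proves (P5).

### Size of the gaps

Set $E_{\rm r}=1$ and $(t_0,t_{\rm so},\Delta,\omega)=(0.09,0.05,0.08,0.3)$. With $p=|\cos q_x+\cos q_y|\in[0,2]$,

$$
E^2=0.0324p^2+0.0064,\qquad 0.01\,p(2-p)\le|b|^2\le0.02-0.005p^2 .
$$

Therefore $R^2\le0.0274p^2+0.0264$ and $\alpha=RT/6<1.288$. The ratio $k=\sin\alpha/R$ decreases with $R$. Throughout the zone, $2.6\le k\le3.491$ and $\cos\alpha\ge0.27$.

Keeping one term of Eq. (5) in each range of $p$ gives the following bounds.

| Range | Estimates | Result |
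|---|---|---|
| $p\le0.4$ | $u\le0.376$, $\cos\alpha\ge0.81$ | $\lvert\ell_0\rvert\ge0.34$ |
| $0.4\le p\le1.6$ | $\lvert b\rvert\ge0.08$ | $\lvert\ell_x\rvert\ge0.20$ |
| $p\ge1.6$ | $u\ge0.77$ | $\lvert\ell_0\rvert\ge0.37$ |
| $p\le1$ | $k\ge3.1$, $4\cos^2\alpha-1\ge0.9$ | $\lvert\ell_z\rvert\ge0.22$ |
| $1\le p\le1.8$ | $E\lvert b\rvert\ge0.018$, $k\ge2.72$, $\cos\alpha\ge0.37$ | $\lvert\ell_y\rvert\ge0.19$ |
| $p\ge1.8$ | $u\ge0.86$, $1-4\cos^2\alpha\ge0.37$ | $\lvert\ell_z\rvert\ge0.31$ |

The first three rows bound $|\cos(\varepsilon T/2)|$ from below, and the last three bound $|\sin(\varepsilon T/2)|$. Both gaps therefore have $\gamma\ge0.38/T>0.018$.

A linear ramp of duration $\tau$ contributes $\tau/2$ to the time integral of the absolute change in $s$. Four ramps give $v=2\tau\max|b|/T$, which is below $0.015$ for $\tau=T/20$.
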